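# A short proof of convergence to the Brownian fan

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer and Weare proved that ticketed diffusion Monte Carlo, applied to a random walk in a linear potential, converges to the Brownian fan when the steps have an exponential moment. We give a short proof. The generating functionals of the algorithm and of the fan satisfy one and the same identity, which involves a single unconditioned path and its last passage times. Donsker's theorem and a contraction then identify the limit, and the same identity gives the moment bounds needed for tightness. The proof also shows that finite variance suffices.

## 1. Introduction

### 1.1 The objects

Fix $a>0$ and a real random variable $\xi$ with mean $0$ and variance $1$. A particle has a position $x$, a barrier $b$ and a generation $n$. Its state $z=(x,b,n)$ lies in
$$\overline{\mathcal M}=\{(x,b,n)\in\mathbb R^2\times\mathbb N_0: x\ge b\}.$$
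We call $x-b$ its *height*, and put $\partial\mathcal M=\{x=b\}$ and $\mathcal M=\{x>b\}$. In the notation of [HW15], the tag is $v=-ab$ and the ticket is $e^{-a(x-b)}$.

**The algorithm.** Let $\varepsilon\in(0,1]$. For the potential $V(x)=-ax$, Algorithm TDMC of [HW14, HW15] is as follows. In each time step of length $\varepsilon$, each particle $(x,b,n)$ independently moves to $x'=x+\sqrt\varepsilon\,\xi$.

- If $x'<b$, it dies.
- If $x'>x$, it has $\lfloor e^{a(x'-x)}+\mathsf u\rfloor-1$ children, where $\mathsf u$ is uniform on $(0,1)$. Their states are $(x',c,n+1)$, with independent barriers $c$ whose density is proportional to $e^{ac}$ on $(x,x']$.

At a *grid time* $t\in\varepsilon\mathbb N_0$, let $\mu^\varepsilon_t$ be the counting measure of the living particles.

**The fan.** Let $\mathbf Q$ be Itô's measure of positive excursions. As in [HW15], it is normalised as the limit, as $h\downarrow0$, of $h^{-1}$ times the law of Brownian motion started at $h$ and killed at $0$. Equivalently [RY, Theorem XII.4.1], under $\frac12\mathbf Q$ the excursion is Markov, with the transitions of killed Brownian motion and entrance density
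$$\rho_s(y)=\frac{y}{\sqrt{2\pi s^3}}\,e^{-y^2/2s}\,\mathbf 1_{y>0}.$$
Note that $\int\rho_s(y)\,dy=(2\pi s)^{-1/2}$, and that $s\mapsto\rho_s(y)$ is the density of the first passage time of Brownian motion at level $y$.

In the Brownian fan started from $(x,b,n)$, the ancestor is a Brownian motion started at $x$ and killed at $b$. Given the path $Y$ of a particle, its children form a Poisson process of pairs $(s,e)$, with intensity $a\,ds\otimes\frac12\mathbf Q(de)$ over its lifetime. The child $(s,e)$ belongs to the next generation, has barrier $Y_s$, and follows $Y_s+e_{\cdot-s}$ until the excursion ends. Children reproduce independently by the same rule. Let $\mu^0_t$ be the counting measure of the particles alive at time $t$.

**The state space.** Fix $p\in(0,1]$. Within each generation, let $d$ be the Euclidean distance in the coordinates $(x,v)$. Let $\ell^p$ be the set of counting measures $\mu$ on $\mathcal M$ with $\int d(z,\partial\mathcal M)^p\mu(dz)<\infty$. Atoms on $\partial\mathcal M$ are ignored. The metric is
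$$\|\mu-\mu'\|=\sup_\varphi\,\langle\mu-\mu',\varphi\rangle,$$
where $\varphi$ vanishes on $\partial\mathcal M$ and satisfies $|\varphi(z)-\varphi(z')|\le d(z,z')^p$ within each generation. (In [HW15], different generations are joined through the boundary. This changes the metric by a factor of at most $2$.) Changing a position by $r$ costs at most $|r|^p$, and so does adding or removing a particle of height at most $|r|$.

Between grid times, $\mu^\varepsilon$ is defined by moving particles at constant speed along an optimal matching, in which particles may be matched to the boundary. We use only the immediate consequence
$$\|\mu^\varepsilon_t-\mu^\varepsilon_s\|\le C\Big(\frac{t-s}{\varepsilon}\Big)^p\|\mu^\varepsilon_{(k+1)\varepsilon}-\mu^\varepsilon_{k\varepsilon}\|,\qquad k\varepsilon\le s\le t\le(k+1)\varepsilon.\tag{1}$$

**Theorem 1.** *Let $p\in(0,1]$, and start both systems from one particle $z_0\in\mathcal M$. The fan $\mu^0$ has a version that is a continuous Markov process in $\ell^p$. As $\varepsilon\to0$, $\mu^\varepsilon$ converges in law to $\mu^0$ in $C([0,T],\ell^p)$ for every $T>0$.*

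### 1.2 Previous work

Hairer and Weare proved Theorem 1 under the assumption that $\mathbb Ee^{c|\xi|}<\infty$ for some $c>0$ [HW15, Theorem 5.1]. To my knowledge, theirs is the only proof. It occupies Sections 2.1.2, 4 and 5 of their paper and has five main parts:

1. Sharp asymptotics for the probability that a walk started near its barrier reaches a high level, and an integral identity for the limiting function.
2. Cumulant bounds on the population, generation by generation.
3. A quantitative invariance principle for conditioned excursions, based on strong approximation.
4. Removal of small excursions, and Poissonisation of the offspring.
5. A Wasserstein stability theorem for recursive Poisson processes.

The fan is closely related to Hutzenthaler's Virgin Island model [Hu]. Kou [Ko] has recently studied its exceptional times, and has obtained its first generation, for a motionless parent, as the limit of a different particle system.

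### 1.3 What is new

We replace all five parts by one exact identity, Proposition 2, which holds for both $\varepsilon>0$ and $\varepsilon=0$. No walk is conditioned, and no survival probability is estimated. Sections 2–6 prove Theorem 1 when $\mathbb E\xi^6<\infty$, which contains the theorem of Hairer and Weare. Section 7 adds the short argument needed for finite variance.

We use no result of [HW14] or [HW15]. The outside tools are standard: Donsker's theorem, Skorokhod's representation, the inequalities of Doob and Rosenthal, the exponential formula for Poisson processes, and two tightness criteria stated where they are used. Unlike some intermediate results in [HW15], our argument gives no rates.

Two older ideas lie behind the identity. One is to decompose a branching tree along its leftmost surviving line, as Geiger [Ge] did for Galton–Watson trees. The other is to treat a nonlinear branching equation as a linear Feynman–Kac equation with the solution as a coefficient, as in Bramson [Br]. As in [HW15], tightness comes from moments of increments.

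## 2. Preliminaries

**The space $\ell^p$ is complete and separable.** Finite configurations with rational coordinates are dense. Any admissible $\varphi$ can be clipped between $\pm\psi_k$, where
$$\psi_k=\mathbf 1_{n\le k}\big[(d(z,\partial\mathcal M)^p-1/k)\wedge(k-|(x,v)|^p)\big]^+ .$$
Letting $k\to\infty$ shows that functions with compact support in $\mathcal M$ suffice in the definition of the metric. The metric is therefore lower semicontinuous for vague convergence on $\mathcal M$. A Cauchy sequence converges vaguely to a counting measure, and hence converges in $\ell^p$. Lower semicontinuity and separability also show that the two topologies give the same Borel sets in $\ell^p$.

**The branching property.** In both systems, given the history up to a time $s$ (a grid time if $\varepsilon>0$), the particles alive at $s$ start independent copies of the system. For $\varepsilon>0$ this is the definition.

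For the fan, build the history generation by generation, using only births before $s$ and paths stopped at $s$. This is possible because births before $s$ depend only on the parent's path up to $s$. By the Markov property of $\mathbf Q$ and the Poisson marking theorem, the full paths are recovered by attaching an independent killed Brownian motion to each particle alive at $s$. The births after $s$ are independent Poisson processes along these continuations, so each continuation is the ancestor of an independent fan. In particular, $\mu^0$ is Markov.

**Truncation.** Put $\kappa=(\log2)/a$. From now on we run the algorithm with the steps
$$\eta=\sqrt\varepsilon\,\xi\,\mathbf 1\{\sqrt\varepsilon|\xi|\le\kappa\}.$$
We check after Lemma 4 that this changes the process on $[0,T]$ with probability $o(1)$. Now $e^{a(x'-x)}\le2$, so a step from $x$ to $x'$ produces at most one child. The probability of a child with barrier in $dc$ is
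$$a\,e^{a(c-x)}\,\mathbf 1_{x<c\le x'}\,dc.\tag{2}$$

Let $S^\varepsilon_t$ be the sum of the first $\lfloor t/\varepsilon\rfloor$ terms of a sequence of independent copies of $\eta$. Let $S^0=B$ be standard Brownian motion, and put
$$R_t=R^\varepsilon_t=\max_{[0,t]}S^\varepsilon-\min_{[0,t]}S^\varepsilon .$$
Since $\mathbb P(\sqrt\varepsilon|\xi|>\kappa)=o(\varepsilon)$, Donsker's theorem gives $S^\varepsilon\Rightarrow B$.

We have $|\mathbb E\eta|\le\varepsilon/\kappa$, $\mathbb E\eta^2\le\varepsilon$ and $|\eta|\le\kappa$. Hence $\mathbb Ee^{\theta\eta}\le1+C_\theta\varepsilon$ for every real $\theta$, and $|\mathbb ES^\varepsilon_t|\le t/\kappa$. The inequalities of Doob and Rosenthal, applied to the centred walk, give
$$\sup_\varepsilon\mathbb Ee^{\theta R_T}<\infty\quad\text{for all }\theta,T>0,\tag{3}$$
$$\mathbb ER_t^6\le C\big(t^3+t\,\varepsilon^{-1}\mathbb E\eta^6\big)\quad\text{for }t\le T.\tag{4}$$
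Constants $C$ may depend on $a$, $p$, $T$ and the law of $\xi$, but not on $\varepsilon$.

## 3. The identity

Define the generating functional
$$U^\varepsilon_tf(z)=\mathbb E_z\prod_{z'\in\mu^\varepsilon_t}f(z'),$$
where the system starts from the single particle $z$. Let $\mathcal T$ be the set of uniformly continuous functions $f:\overline{\mathcal M}\to[0,1]$ that equal $1$ on $\partial\mathcal M$ and on all sufficiently large generations. This set is closed under products.

Fix $z=(x,b,n)$ and $t$. Put $X=x+S^\varepsilon$ and $I=\min_{[0,t]}X$. For $c\in(I,X_t]$, define the last passage time
$$\sigma(c)=\sup\{s\le t:X_s<c\},$$
and let
$$\Delta_m=\{(c_1,\dots,c_m)\in(I,X_t]^m:\ \sigma(c_1)<\dots<\sigma(c_m)\}.$$
Write $\sigma_i=\sigma(c_i)$ and $c_0=b$. The set $\Delta_0$ is a single point of mass $1$. Since $\sigma$ is nondecreasing and the jumps of $X$ are at most $\kappa$,
$$|\Delta_m|\le \frac{R_t^m}{m!},\qquad 1\le e^{a(c_i-X_{\sigma_i-})}\le2.\tag{5}$$
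For $\varepsilon=0$ we have $X_{\sigma_i-}=X_{\sigma_i}=c_i$, and $\Delta_m$ is the whole simplex $I<c_1<\dots<c_m\le X_t$.

**Proposition 2.** *Suppose that either $\varepsilon>0$, $t$ is a grid time and $f$ is bounded and measurable, or $\varepsilon=0$ and $f\in\mathcal T$. Then $u_t=U^\varepsilon_tf$ satisfies*
$$1-u_t(z)=\mathbb E\bigg[\mathbf 1_{I\ge b}\sum_{m\ge0}a^m\int_{\Delta_m}(1-f)(X_t,c_m,n+m)\prod_{i=1}^m e^{a(c_i-X_{\sigma_i-})}\,u_{t-\sigma_i}(X_{\sigma_i},c_{i-1},n+i-1)\,dc\bigg].\tag{6}$$

To interpret (6), mark each particle alive at time $t$ with probability $1-f$. The left side is the probability that some particle is marked. Order the particles so that, at each birth, the parent and its later offspring precede the newborn and its offspring. On the right side, $X$ is the ancestral line of the first marked particle. The $m$ factors $u$ say that the $m$ parents left behind by this line produce no mark. The many children born *from* the line come later in the order, so they do not appear at all.

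*Proof for $\varepsilon>0$.* Write $\bar u=1-u$ and $x'=x+\eta$. Conditioning on the first step and using (2) gives
$$\bar u_t(z)=\mathbb E\,\mathbf 1_{x'\ge b}\Big[\bar u_{t-\varepsilon}(x',b,n)+u_{t-\varepsilon}(x',b,n)\int_{x<c\le x'}ae^{a(c-x)}\,\bar u_{t-\varepsilon}(x',c,n+1)\,dc\Big].$$
Iterate this equation in $\bar u$, leaving the factors $u$ alone, until $\bar u_0=1-f$ is reached. Suppose the second term is chosen at the steps ending at times $s_1<\dots<s_m$. We obtain the integrand of (6) with $s_i$ in place of $\sigma_i$. With $s_0=0$ and $s_{m+1}=t$, the constraints are
$$X_{s_i-}<c_i\le X_{s_i}\quad(1\le i\le m),\qquad X\ge c_i\text{ on }[s_i,s_{i+1}]\quad(0\le i\le m).$$
They imply $c_i>X_{s_i-}\ge c_{i-1}$, so $X\ge c_i$ on all of $[s_i,t]$. They are therefore equivalent to $I\ge b$, $c\in\Delta_m$ and $s_i=\sigma(c_i)$ for all $i$. Summing over $m$ and the $s_i$ gives (6). ∎

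*Proof for $\varepsilon=0$.* We may assume $t>0$ and $x>b$, as the other cases are trivial.

*Step 1: a renewal equation.* Let $Y$ be the path of an ancestor with barrier $b$ and generation $n$, stopped at its death time $\zeta$. Let $G_t(Y)$ be the conditional expectation of $\prod_{z'\in\mu^0_t}f(z')$ given $Y$. Then $u_t(z)=\mathbb EG_t(Y)$. Define also
$$w_t(b,n)=\tfrac12\int\big(1-G_t(b+e)\big)\,\mathbf Q(de).$$
The exponential formula for Poisson processes gives
$$G_t(Y)=f(Y_t,b,n)\,e^{-\int_0^tA_r\,dr},\qquad A_r=a\,\mathbf 1_{r<\zeta}\,w_{t-r}(Y_r,n+1).$$
If $A$ is integrable, then
$$1-G_t(Y)=(1-f)(Y_t,b,n)+\int_0^tA_s\,f(Y_t,b,n)\,e^{-\int_s^tA_r\,dr}\,ds.$$
The factor multiplying $A_s$ is $G_{t-s}(Y_{s+\cdot})$. By the Markov property at time $s$, it can be replaced by $u_{t-s}(Y_s,b,n)$ when we integrate over $Y$.

Let $k^b_s(x,y)$ be the transition density of Brownian motion killed at $b$. We have shown that the expression
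$$\int g_t(y)(1-f)(y,b,n)\,dy+a\int_0^t\!\!\int g_s(y)\,u_{t-s}(y,b,n)\,w_{t-s}(y,n+1)\,dy\,ds\tag{7}$$
equals $1-u_t(x,b,n)$ for $g_s=k_s^b(x,\cdot)$, and equals $w_t(b,n)$ for $g_s=\rho_s(\cdot-b)$.

Integrability of $A$ follows by downward induction on $n$. Since $f\in\mathcal T$, we have $w_t(\cdot,n)=0$ for large $n$. If $w_t(\cdot,n+1)\le C_{n+1}t^{-1/2}$ on $(0,T]$, then $A$ is integrable, and (7) gives $w_t(\cdot,n)\le C_nt^{-1/2}$.

Now substitute (7) into itself until $w$ vanishes. This gives
$$1-u_t(z)=\sum_{m\ge0}a^m\int P_m\,(1-f)(c_{m+1},c_m,n+m)\prod_{i=1}^mu_{t-s_i}(c_i,c_{i-1},n+i-1)\,ds\,dc,$$
where the integral is over $0<s_1<\dots<s_m<s_{m+1}=t$ and $b<c_1<\dots<c_{m+1}$, and
$$P_m=k^b_{s_1}(x,c_1)\prod_{i=1}^m\rho_{s_{i+1}-s_i}(c_{i+1}-c_i).$$

*Step 2: time reversal.* It remains to show that $P_m$ is the density of $(\sigma_1,\dots,\sigma_m,c_1,\dots,c_m,X_t)$ under the measure $\mathbf 1_{I\ge b}\mathbf 1_{\Delta_m}(c)\,dc\,d\mathbb P$. For $m=0$ this is the definition of $k^b$.

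For $m\ge1$, substitute $c_i=X_t-y_i$, and fix $y_1>\dots>y_m>y_{m+1}=0$. Then $t-\sigma_i$ is the first passage time above $y_i$ of the Brownian motion $\hat B_r=X_t-X_{t-r}$. The condition $c_1>I$ says that the last of these passages occurs before time $t$. By the strong Markov property, $(\sigma_1,\dots,\sigma_m)$ has density $\prod_i\rho_{s_{i+1}-s_i}(y_i-y_{i+1})$.

Given these times, the increments of $\hat B$ after $t-\sigma_1$ are Brownian. Reversing time again, $X$ on $[0,\sigma_1]$ is a Brownian motion started at $x$. Its endpoint is $c_1$ and its minimum is $I$, which gives the factor $k^b_{s_1}(x,c_1)$. Finally, the linear map $(c_1,y_1,\dots,y_m)\mapsto(c_1,\dots,c_m,X_t)$ has determinant $\pm1$. ∎

Step 2 explains the constant $\frac12$ in the definition of the fan: it is $\frac12\mathbf Q$ whose entrance density equals the first passage density.

## 4. Convergence of generating functionals

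Choose $\tau>0$ so small that $\gamma:=\mathbb E\big[aR^0_\tau e^{aR^0_\tau}\big]<1$.

**Proposition 3.** *Let $f^\varepsilon:\overline{\mathcal M}\to[0,1]$ be measurable and converge uniformly to $f^0\in\mathcal T$. Let $t_\varepsilon$ be grid times with $t_\varepsilon\to t<\tau$. Then $U^\varepsilon_{t_\varepsilon}f^\varepsilon\to U^0_tf^0$ uniformly, and $U^0_tf^0\in\mathcal T$.*

*Proof.* Write $u^\varepsilon_s=U^\varepsilon_sf^\varepsilon$. Let $D\le1$ be the supremum of
$$\limsup_j\big|u^{\varepsilon_j}_{s_j}(z_j)-u^0_{s'_j}(z'_j)\big|\tag{8}$$
over all sequences with $0\le\varepsilon_j\to0$, $z_j-z'_j\to0$, $s_j,s_j'\in[0,\tau]$ and $s_j-s'_j\to0$. Here $s_j$ is a grid time whenever $\varepsilon_j>0$.

It suffices to show that $D=0$. This gives uniform convergence and, by taking $\varepsilon_j=0$, uniform continuity of $u^0_t$. Clearly $u^0_t=1$ on $\partial\mathcal M$ and on large generations.

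Take sequences as above. Passing to a subsequence, assume that (8) is a limit, that $s_j\to s$, and that the height of $z_j$ tends to some $h\in[0,\infty]$. By Skorokhod's representation, assume that $S^{\varepsilon_j}\to B$ uniformly on $[0,\tau]$, almost surely.

Apply (6) to both terms of (8), using the path $S^{\varepsilon_j}$ for the first and $B$ for the second. In each, measure the levels $c_1,\dots,c_m$ from the starting position. Call the two integrands $F_{j,m}(c)$ and $F'_{j,m}(c)$, with the factor $a^m\mathbf 1_{I\ge b}\mathbf 1_{\Delta_m}$ included. Below, $\sigma$ and $\Delta_m$ refer to $B$ on $[0,s]$.

Discard the countably many levels that equal $B_s$ or a local minimum value of $B|_{[0,s]}$. For any other level $c\in(\min_{[0,s]}B,B_s)$, the path $B$ is strictly above $c$ on $(\sigma(c),s]$, and is strictly below $c$ at times arbitrarily close to $\sigma(c)$. So the last passage times at $c$ in both integrands converge to $\sigma(c)$, and the positions at and just before these times converge to $c$.

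Consequently, almost surely and for almost every $(c_1,\dots,c_m)$:

- Both indicators of the integration domain converge to $\mathbf 1_{\Delta_m}$, and the exponential factors converge to $1$.
- The two factors $1-f$ differ by $o(1)$.
- Each of the $m$ pairs of factors $u$ differs by at most $D+o(1)$, by the definition of $D$.
- The two survival indicators eventually agree, because $\mathbb P(\min_{[0,s]}B=-h)=0$.

The last point has one exception, $s=h=0$. In that case both integrands tend to $0$, since $f^0=1$ on $\partial\mathcal M$ and $\Delta_m$ is empty for $m\ge1$. The factors $u$ and $1-f$ lie in $[0,1]$, so in all cases
$$\limsup_j|F_{j,m}-F'_{j,m}|\le m\,D\,a^m\,\mathbf 1_{\Delta_m}.$$

We now apply the reverse Fatou lemma twice. For a fixed sample point, the integrands are bounded by $(2a)^m$ and supported on the ordered $m$-tuples of a fixed bounded interval. This justifies passing to the limit in $\sum_m\int dc$. By (5) and (3), the resulting sums are bounded in $L^2(\mathbb P)$, which justifies passing to the limit in the expectation. Thus (8) is at most
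$$D\,\mathbb E\sum_{m\ge0}\frac{m\,(aR^0_\tau)^m}{m!}=\gamma D.$$
Hence $D\le\gamma D$, and $D=0$. ∎

## 5. Moments and tightness

In this section $\varepsilon>0$. Let $N_t$ be the number of particles alive at the grid time $t$.

**Lemma 4.** *For each $T$ there is $\lambda>1$ such that, for all $\varepsilon$, all $z=(x,b,n)$ and all grid times $t\le T$,*
$$\mathbb E_z\lambda^{N_t}\le2.\tag{9}$$
*Moreover, for measurable $\varphi\ge0$,*
$$\mathbb E_z\langle\mu^\varepsilon_t,\varphi\rangle\le\mathbb E\sum_{m\ge0}(2a)^m\int_{\Delta_m}\varphi(X_t,c_m,n+m)\,dc.\tag{10}$$

*Proof.* Using (3), define $\lambda$ by $\lambda-1=1/\sup_\varepsilon\mathbb Ee^{4aR_T}$. Take $f\equiv\lambda$ in (6). The factors $u$ on the right side involve only times before $t$. If they are at most $2$, then (5) gives
$$u_t(z)-1\le(\lambda-1)\,\mathbb Ee^{4aR_t}\le1.$$
Since $u_0=\lambda\le2$, induction on $t$ proves (9).

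For bounded $\varphi$, take $f=1-\theta\varphi$ in (6) with $\theta>0$ small. Bound the factors $u$ by $1$, divide by $\theta$, and let $\theta\to0$. This gives (10), and monotone convergence removes the boundedness assumption. ∎

**Removing the truncation.** Run the original and truncated algorithms with the same randomness. They agree on $[0,T]$ unless some particle of the truncated system draws a $\xi$ with $\sqrt\varepsilon|\xi|>\kappa$. By (9), the expected number of draws is $O(1/\varepsilon)$. Each draw is this large with probability $o(\varepsilon)$. So the two processes agree with probability tending to $1$.

**Fixed times.** Apply (10) and (5) to $\varphi(x,b,n)=1+|x|+|b|+n$. By (3), $\mathbb E_{z_0}\langle\mu^\varepsilon_t,\varphi\rangle$ is bounded uniformly in $\varepsilon$ and in grid times $t\le T$. A configuration with $\langle\mu,\varphi\rangle\le L$ has at most $L$ atoms, all in a fixed compact subset of $\overline{\mathcal M}$. Such configurations form a relatively compact subset of $\ell^p$. Hence the laws of these $\mu^\varepsilon_t$ are tight.

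**Increments.** Put $q=4/p$, and start from any single particle. Let $H$ be the maximum of the following quantities: the range on $[0,t]$ of the ancestor's walk, continued after its death, and the heights of its descendants alive at $t$. If the ancestor dies by time $t$, its initial height is at most $H$. So in every case
$$\|\mu^\varepsilon_t-\mu^\varepsilon_0\|\le(1+N_t)H^p.$$
In (10), the descendants correspond to the terms $m\ge1$, in which $X_t-c_m\le R_t$. Bounding the maximum by a sum,
$$\mathbb EH^5\le\mathbb ER_t^5+\mathbb E\big[R_t^5(e^{2aR_t}-1)\big]=\mathbb E\big[R_t^5e^{2aR_t}\big].$$
Hölder's inequality, used first with (9) and then with (3), gives
$$\mathbb E_z\|\mu^\varepsilon_t-\mu^\varepsilon_0\|^q\le C(\mathbb EH^5)^{4/5}\le C(\mathbb ER_t^6)^{2/3},$$
uniformly in $z$. Let $\mathcal F_s$ be the history up to time $s$. By the branching property and Minkowski's inequality, for grid times $s\le t\le T$,
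$$\mathbb E\big[\|\mu^\varepsilon_t-\mu^\varepsilon_s\|^q\,\big|\,\mathcal F_s\big]\le C\,N_s^q\,(\mathbb ER_{t-s}^6)^{2/3}.\tag{11}$$

**Proposition 5.** *For every sequence $\varepsilon_j\to0$, the processes $\mu^{\varepsilon_j}$ started from $z_0$ are tight in $C([0,\infty),\ell^p)$.*

*Proof when $\mathbb E\xi^6<\infty$.* We use Kolmogorov's criterion [Ka, Corollary 16.9]. A sequence of continuous processes in a complete separable metric space is tight if its marginals at each time are tight and, for some $q>0$, it satisfies $\mathbb E\,d(Y_s,Y_t)^q\le C|t-s|^2$ uniformly on each bounded interval.

By (4), $\mathbb ER_t^6\le Ct^3$ at grid times. So (11) and (9) give
$$\mathbb E\|\mu^\varepsilon_t-\mu^\varepsilon_s\|^q\le C|t-s|^2$$
at grid times. Within one grid interval, (1) gives the bound $C(|t-s|/\varepsilon)^4\varepsilon^2\le C|t-s|^2$. The triangle inequality extends the estimate to all $s,t\le T$. It also follows that $\|\mu^\varepsilon_t-\mu^\varepsilon_{\varepsilon\lfloor t/\varepsilon\rfloor}\|\to0$ in probability, so the marginals at every fixed time are tight. ∎

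## 6. Proof of Theorem 1

By Proposition 5, it suffices to identify an arbitrary subsequential limit $\tilde\mu$ of $\mu^\varepsilon$ in $C([0,\infty),\ell^p)$.

Take times $0=t_0\le t_1<\dots<t_k$ and Lipschitz functions $\varphi_i\ge0$ with compact support in $\mathcal M$. Put $f_i=e^{-\varphi_i}\in\mathcal T$. By inserting extra times with $\varphi_i=0$, we may assume that $t_i-t_{i-1}<\tau$ for all $i$. Let $t_i^\varepsilon=\varepsilon\lfloor t_i/\varepsilon\rfloor$, $t_i^0=t_i$ and $\delta^\varepsilon_i=t^\varepsilon_i-t^\varepsilon_{i-1}$. For every $\varepsilon\ge0$, the branching property gives
$$\mathbb E\exp\Big(-\sum_{i=1}^k\langle\mu^\varepsilon_{t_i^\varepsilon},\varphi_i\rangle\Big)=U^\varepsilon_{\delta_1^\varepsilon}\Big(f_1\,U^\varepsilon_{\delta^\varepsilon_2}\big(f_2\cdots U^\varepsilon_{\delta^\varepsilon_k}f_k\big)\Big)(z_0).$$
Apply Proposition 3 a total of $k$ times, starting with the innermost term. The right side converges to its value at $\varepsilon=0$. Since $\mu\mapsto\langle\mu,\varphi_i\rangle$ is continuous on $\ell^p$, we obtain
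$$\mathbb E\exp\Big(-\sum_i\langle\tilde\mu_{t_i},\varphi_i\rangle\Big)=\mathbb E\exp\Big(-\sum_i\langle\mu^0_{t_i},\varphi_i\rangle\Big).$$

Scaling the $\varphi_i$ down to $0$ shows that each $\mu^0_t$ is almost surely locally finite on $\mathcal M$. Laplace functionals determine the laws of locally finite random measures. By Section 2, therefore, $\mu^0_t\in\ell^p$ almost surely, and $\mu^0$ and $\tilde\mu$ have the same finite-dimensional distributions in $\ell^p$.

Thus $\mu^0$ has a continuous version, obtained by extension from rational times, and every subsequential limit has the law of this version. It is Markov by the branching property. ∎

## 7. Finite variance

The sixth moment was used only in Proposition 5. We now prove that proposition without it.

We use Chentsov's criterion [EK, Chapter 3, Theorems 8.6, 8.8 and 10.2]. Let $Y^j$ be càdlàg processes in a complete separable metric space, with tight marginals at each time. Suppose that, for some $\beta>0$ and $\alpha>1$,
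$$\mathbb E\big[d(Y^j_r,Y^j_s)^\beta\,d(Y^j_s,Y^j_t)^\beta\big]\le C_T(t-r)^\alpha\qquad(r\le s\le t\le T)$$
for all $j$ and $T$, and that $\sup_j\mathbb E\,d(Y^j_0,Y^j_t)^\beta\to0$ as $t\to0$. Then the sequence is tight in Skorokhod space. If also the largest jump on each bounded interval tends to $0$ in probability, then every limit is continuous.

Apply this to the step processes $t\mapsto\mu^\varepsilon_{\varepsilon\lfloor t/\varepsilon\rfloor}$, whose marginals are tight by Section 5. Since $\mathbb E\eta^6\le\kappa^4\varepsilon$, (4) gives $\mathbb ER_t^6\le Ct$. The right side of (11) is then at most $CN_s^q(t-s)^{2/3}$.

Take $\beta=7q/8$. For grid times $r\le s\le t\le T$, Jensen's inequality, and then Hölder's inequality with (9) and (11), give
$$\mathbb E\big[\|\mu^\varepsilon_t-\mu^\varepsilon_s\|^\beta\|\mu^\varepsilon_s-\mu^\varepsilon_r\|^\beta\big]\le C(t-s)^{7/12}\,\mathbb E\big[N_s^\beta\|\mu^\varepsilon_s-\mu^\varepsilon_r\|^\beta\big]\le C(t-r)^{7/6}.$$
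This extends to the step process at arbitrary times. If $t-r<\varepsilon$, one of the two increments vanishes. Otherwise, rounding to the grid at most doubles $t-r$. The condition at time $0$ also follows from (11).

In one step, a particle that draws $\eta$ either moves by $\eta$ or dies from a height of at most $|\eta|$. It has at most one child, of height at most $|\eta|$. It therefore contributes at most $2|\eta|^p$ to the jump. By (9),
$$\mathbb E\sum_{k\varepsilon\le T}\|\mu^\varepsilon_{(k+1)\varepsilon}-\mu^\varepsilon_{k\varepsilon}\|^q\le C\varepsilon^{-1}\mathbb E\eta^4=C\,\mathbb E[\xi^2\eta^2],$$
which tends to $0$ by dominated convergence.

So the step processes are tight and all their limits are continuous. By (1), the interpolated process differs from the step process by at most a constant times the largest jump. It therefore converges along the same subsequences, in $C([0,\infty),\ell^p)$. This proves Proposition 5, and with it Theorem 1, for every centred $\xi$ of variance $1$. ∎

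## References

[Br] M. Bramson, *Convergence of solutions of the Kolmogorov equation to travelling waves*, Mem. Amer. Math. Soc. 44 (1983), no. 285.

[EK] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[Ge] J. Geiger, Elementary new proofs of classical limit theorems for Galton–Watson processes, *J. Appl. Probab.* 36 (1999), 301–309.

[HW14] M. Hairer and J. Weare, Improved diffusion Monte Carlo, *Comm. Pure Appl. Math.* 67 (2014), 1995–2021. arXiv:1207.2866.

[HW15] M. Hairer and J. Weare, The Brownian fan, *Comm. Pure Appl. Math.* 68 (2015), 1–60. Numbering follows arXiv:1404.2928.

[Hu] M. Hutzenthaler, The Virgin Island Model, *Electron. J. Probab.* 14 (2009), 1117–1161.

[Ka] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.

[Ko] R. Kou, Singular Birth-Death model, arXiv:2611.19362 (2026).

[RY] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
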